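# The Multiplicity Distribution of TeV Muons in Hadronic Showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For showers with Feynman scaling, Lipari derived the scaling law of the average number of high energy muons and left the fluctuations to simulation. We treat the fluctuations analytically in the same model. Every factorial moment of the multiplicity obeys a scaling law, with a uniform error bound and an explicit Mellin transform. For muon pairs this transform reduces to dilogarithms. At large primary energy the distribution tends to a mixed Poisson law that is not the negative binomial used in fits. For a power law primary spectrum we obtain the asymptotic flux of bundles of each multiplicity, including its normalization.

## 1 Introduction

A deep detector sees the TeV muons of an air shower as a bundle and records their number $N$. Since the primary spectrum is steep, the rate of bundles of a given size depends on the whole distribution of $N$.

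For a proton of energy $E_0$, zenith angle $\theta$ and muon threshold $E_{\min}$, Elbert [1] proposed

$$\langle N\rangle=\frac{G(E_{\min}/E_0)}{E_{\min}\cos\theta}.\tag{1}$$

Lipari [2] derived (1) for thresholds well above the meson critical energies, and expressed the Mellin transform of $G$ through single-particle cross sections. He obtained the distribution of $N$ by simulation and, like Forti *et al.* [3], fitted it with a negative binomial.

Later calculations of bundle rates use fits to simulations [4], assume Poisson statistics around (1) [5], or map the primary spectrum through the average multiplicity [6]. The closest work on the origin of the fluctuations is that of Cazon, Conceição and Riehn [7]. They show by simulation that the muon content of giant showers is strongly correlated with $\alpha_1=\sum_i x_i^\beta$, summed over the secondaries of the first interaction. They also write the corresponding sums for later generations.

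In section 2 we extend (1) to all factorial moments and bound its error. In section 3 we find the limiting distribution. Section 4 evaluates it for the reference model of [2], and section 5 gives the flux of bundles. To our knowledge these results have not been derived before for muons in air showers.

Several of the tools are old. First-interaction equations for shower moments go back to Jánossy and have been developed by others [8]. The martingale of section 3 is standard for branching and fragmentation processes [9]. The usual limit theorems do not apply directly here, because decay destroys the parent at a rate that depends on both energy and depth. Tail exponents of the form $1/(1-\beta)$ are familiar from other cascades [10].

## 2 Analytic Method

### 2.1 The model and the scaling law

As in [2], we assume constant interaction lengths, exact Feynman scaling, an exponential atmosphere with no lower boundary, and a sharp threshold. There are finitely many hadron types $a$, including the nucleon $p$ and the charged pion $\pi$. Kaons are allowed. The slant depth $X$ is measured in units of $\lambda_\pi$.

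A hadron of energy $E$ can do two things.

- It interacts at rate $1/\lambda_a$, giving secondaries of types $b_i$ and energies $x_iE$, with $\sum x_i\le1$. Their joint law does not depend on $E$. Neutral pions are dropped.
- It decays at rate $\varepsilon_a/(EX\cos\theta)$, where $\varepsilon_p=0$. With probability ${\rm Br}_a$ the decay gives one muon, whose energy fraction $y$ is uniform on $[r_a,1]$. Other decay products are not followed.

The moments of the $m$-particle inclusive spectra are

$$Z_{a;b_1\dots b_m}(s_1,\dots,s_m)=\Big\langle\sum x_{i_1}^{s_1}\cdots x_{i_m}^{s_m}\Big\rangle_a ,$$

where the sum runs over distinct secondaries of types $b_1,\dots,b_m$. For $m=1$ we write $Z(s)$ for the matrix $Z_{ab}(s)$. Our $s$ is the $\alpha-1$ of [2].

We need two regularity conditions, which are checked for an explicit model in section 4.

**(A)** The single-particle spectra have densities. For each $\eta>0$, the sum $S_\eta=\sum x_i^\eta$ has a finite exponential moment of some positive order.

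**(B)** For some $\beta\in(\frac12,1)$, the matrix $Z(\beta)$ has the simple eigenvalue 1, with a strictly positive right eigenvector $h$, normalized by $h_\pi=1$. The chain that jumps at rates $1/\lambda_a$ with probabilities $Z_{ab}(\beta)h_b/h_a$ then has a unique stationary law $\nu$. We require $\nu_\pi>0$.

With nucleons and pions only, $Z_{\pi\pi}(\beta)=1$, $h_p=Z_{p\pi}(\beta)/(1-Z_{pp}(\beta))$ and $\nu_\pi=1$. Since $x_i<1$, in general

$$Z(s)h\le\rho\,h\quad\text{with }\rho=\rho(s)<1,\qquad\text{for }s>\beta .\tag{2}$$

We use the variables

$$t=\ln\frac{E}{E_{\min}},\qquad\delta=\frac{\varepsilon_\pi}{E_{\min}\cos\theta},\qquad e_a=\frac{\varepsilon_a}{\varepsilon_\pi}.$$

Decays enter through $g_a(t)=e_a\,{\rm Br}_a\,e^{-t}\,{\rm P}(ye^t\ge1)$, whose Laplace transform is

$$\hat g_a(s)=\frac{e_a{\rm Br}_a\,(1-r_a^{s+2})}{(s+1)(s+2)(1-r_a)} .$$

We also set

$$\psi(t)=\frac{e^{\beta t}}{1+t},\qquad\ell(X)=1+\ln\Big(1+\frac1X\Big),\qquad c=\sum_a\frac{\nu_a\hat g_a(\beta)}{h_a},$$

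with $\psi=0$ for $t<0$. Constants $C$ may depend on the model and on the order of the moment, but never on $t$, $X$ or $\delta$.

Let $F_k=\langle N(N-1)\cdots(N-k+1)\rangle$ for a primary proton.

**Result 1.** *There are functions $G_k(t)\le C\psi(t)^k$, independent of $\delta$, such that for all $k\ge1$, $t\ge0$ and $\delta>0$*

$$0\le\delta^kG_k(t)-F_k\le C\,\frac{\delta^{k+1}\psi(t)^k}{1+t}.\tag{3}$$

*The function $G_k$ is given by (10)–(12) in terms of inclusive spectra of at most $k$ particles.*

The case $k=1$ is (1), with $G=\varepsilon_\pi G_1$. Section 3 shows that $G_k$ is of order $\psi^k$ at large $t$. The relative error of the scaling law is therefore $O(\delta/\ln(E_0/E_{\min}))$ for every moment.

In the derivation, $U_{k,a}(t,X)$ denotes $\delta^{-k}$ times the $k$-th factorial moment for a shower started by type $a$ at depth $X$. It vanishes for $t<0$.

### 2.2 The average number of muons

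We first need uniform estimates for $k=1$. Switch off decays. Give each particle present after a path $Y$ the weight $x^\beta h_b/h_a$, where $b$ is its type and $x$ its fraction of the initial energy. By (B), the mean weights define the law of a Markov process $(a_Y,L_Y)$, with $L=-\ln x$. The type follows the chain in (B), and $L$ increases at each jump. Writing ${\rm E}$ for its expectation, we have

$$U_{1,a}(t,X)=h_ae^{\beta t}\,{\rm E}\int_0^\infty\frac{dY}{X+Y}\,f_{a_Y}(t-L_Y)\,\sigma_Y,\qquad f_b(\tau)=\frac{e^{-\beta\tau}g_b(\tau)}{h_b}.\tag{4}$$

Here $\sigma_Y$ is the probability that the line of ancestors has not decayed. Define $G_{1,a}(t,X)$ by (4) with $\sigma_Y=1$.

The process has four properties.

1. By the law of large numbers, $L_Y/Y\to v\in(0,\infty)$ almost surely.
2. By (A), ${\rm E}\,e^{\beta L_Y/2}\le e^{CY}$. Hence there are $c_0,c_1>0$ such that ${\rm P}(L_{Y_0}>t/2)\le Ce^{-c_1t}$ for $Y_0=1+c_0t$.
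3. Jumps above some fixed size occur at a rate bounded below. The time spent by $L$ in any unit interval therefore has a bounded second moment. Hence $I=\int e^{-(t-L_Y)}\mathbf 1_{L_Y\le t}\,dY$ satisfies $\|I\|_2\le C$.
4. The Markov renewal theorem [11] applies, since the jumps are non-lattice and the $f_b$ are continuous and exponentially decaying. It states that ${\rm E}\int f_{a_Y}(t-L_Y)\,dY\to v^{-1}\sum_b\nu_b\int f_b=c/v$ as $t\to\infty$.

Let $I_X$ be the integral $I$ with $dY$ replaced by $dY/(X+Y)$. Splitting it at $Y_0$ gives

$$I_X\le\frac I{Y_0}+\ln\Big(1+\frac{Y_0}X\Big)\Big(e^{-t/2}+\mathbf 1_{L_{Y_0}>t/2}\Big),$$

so that $\|I_X\|_2\le C\ell(X)/(1+t)$. Now $f_b(\tau)\le Ce^{-\tau}\mathbf 1_{\tau\ge0}$, and $1-\sigma_Y\le C\delta I_X$ as long as $L_Y\le t$. Therefore

$$G_1\le C\psi\,\ell,\qquad0\le G_1-U_1\le C\delta\,\frac{\psi\,\ell^2}{1+t}.\tag{5}$$

Next fix $X>0$ and consider $\int f_{a_Y}(t-L_Y)\,[\,t/(X+Y)-v\,]\,dY$.

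- The part $Y\le Y_0$ has exponentially small mean, by property 2.
- For $Y>Y_0$ the bracket is bounded, and the region $L_Y<t-\sqrt t$ contributes $O(e^{-\sqrt t})$ to the mean, by property 3.
- In the remaining region the supremum of the modulus of the bracket tends to zero almost surely, by property 1. Its contribution vanishes by the Cauchy–Schwarz inequality and $\|I\|_2\le C$.

Property 4 now gives

$$G_{1,a}(t,X)/\psi(t)\to c\,h_a\qquad(t\to\infty).\tag{6}$$

This is the behaviour expected from the logarithmic branch point of the transform in [2].

### 2.3 Higher moments

Take $k\ge2$ and condition on the first event. A decay gives at most one muon and does not contribute. The path $Y$ to the next interaction is exponential with mean $\lambda_a$. The particle survives it with probability

$$\sigma=(1+Y/X)^{-\delta e_ae^{-t}} .$$

An ordered set of $k$ distinct muons is shared among the subshowers according to a partition $\mathcal P$ of $\{1,\dots,k\}$. The subshowers are independent, so

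$$U_k=\big\langle\sigma\,(\mathcal TU_k+\mathcal Q_k[U])\big\rangle,\tag{7}$$

where

$$\mathcal Tf=\sum_if_{b_i}(t+\ln x_i,X+Y),$$

$$\mathcal Q_k[U]=\sum_{|\mathcal P|\ge2}\ \sum_{(i_B)\ {\rm distinct}}\ \prod_{B\in\mathcal P}U_{|B|,\,b_{i_B}}(t+\ln x_{i_B},X+Y).$$

Put $T=\langle\mathcal T\rangle$ and $Q_k=\langle\mathcal Q_k\rangle$, and define recursively

$$G_k=\sum_{n\ge0}T^nQ_k[G].\tag{8}$$

Equation (7) can be iterated in the same way. Its remainder tends to zero by (2), because $N\le e^t$. Since $\sigma\le1$, it follows that $U_k\le G_k$.

Let $\Psi_{j,m}=\psi^j/(1+t)^m$. When $t+\ln x\ge0$ we have $(1+t)/(1+t+\ln x)\le1+|\ln x|$. Hence

$$\Psi_{j,m}(t+\ln x)\le C\,x^{(j-1/2)\beta}\,\Psi_{j,m}(t).\tag{9}$$

Apply (9) once, with $x$ the energy fraction of a particle of generation $n$. For $k\ge2$ the exponent $(k-\frac12)\beta$ exceeds $\beta$. Using (2) and the fact that $\ell$ decreases, we obtain

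$$T^n(\Psi_{k,m}\,\ell^{\,j})\le C\rho^n\,\Psi_{k,m}\,\ell^{\,j}\qquad(m,j\ge0).\tag{9a}$$

We now prove by induction that, for $k\ge2$,

$$G_k\le C\psi^k,\qquad\Delta_k:=G_k-U_k\le C\delta\,\Psi_{k,1}\,\ell .$$

By (5), (9) and the induction hypothesis,

$$\mathcal Q_k[G]\le C\psi^k\,\ell(Y)^k\,(1+S_{\beta/2})^k .$$

All moments of $\ell(Y)$ and $S_{\beta/2}$ are finite. So $Q_k[G]\le C\psi^k$, and (9a) gives the first bound.

Subtracting (7) from the equation $G_k=TG_k+Q_k[G]$ gives

$$\Delta_k=T\Delta_k+\big(Q_k[G]-Q_k[U]\big)+\big\langle(1-\sigma)(\mathcal TU_k+\mathcal Q_k[U])\big\rangle .$$

In the second term, replace the factors of each product one at a time. The induction hypothesis, (5) and (9) bound this term by $C\delta\Psi_{k,1}$. In the third term use $1-\sigma\le C\delta e^{-t}\ell(X)(1+Y)$, which bounds it by $C\delta\Psi_{k,1}\ell$. Since $T^n\Delta_k\le T^nG_k\to0$, iteration and (9a) give the second bound.

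For the primary proton, $X=0$ and $\sigma=1$. Apply the first-interaction equation once more. This is valid also for $k=1$, with $\mathcal Q_1=0$, because $g_p=0$. The factors $\ell(X)$ become $\ell(Y)$ and average to constants. This proves (3), with $G_k(t)=G_{k,p}(t,0)$. By dominated convergence it also extends (6) to the proton at $X=0$.

### 2.4 Mellin transforms

Give each of the $k$ muons its own threshold, and hence its own variable $t_j$. Take the Laplace transform in each $t_j$, with ${\rm Re}\,s_j>\beta$. This is the Mellin transform in the energy ratios.

For $B\subset\{1,\dots,k\}$ let $s_B=\sum_{j\in B}s_j$. A common shift of the $t_j$, $j\in B$, by $\ln x$ multiplies the transform by $x^{s_B}$. Put

$$\Omega(s)=\Lambda^{-1}(1-Z(s)),\qquad\Lambda={\rm diag}(\lambda_a).$$

The sum over $n$ in (8) becomes the expansion of $e^{-Y\Omega}$ in powers of $\Lambda^{-1}Z$. The transforms, which are vectors indexed by type, therefore satisfy

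$$\hat G_{\{j\}}(X)=\int_0^\infty\frac{dY}{X+Y}\,e^{-Y\Omega(s_j)}\,\hat g(s_j),\tag{10}$$

$$\hat G_{B,a}(X)=\sum_{a'}\int_0^\infty\frac{dY}{\lambda_{a'}}\big[e^{-Y\Omega(s_B)}\big]_{aa'}\sum_{|\mathcal P|\ge2}\ \sum_{(b_D)}Z_{a';(b_D)}\big((s_D)\big)\prod_{D\in\mathcal P}\hat G_{D,b_D}(X+Y),\tag{11}$$

where $\mathcal P$ runs over the partitions of $B$. Inverting at equal thresholds,

$$G_k(t)=\int\prod_{j=1}^k\frac{ds_j}{2\pi i}\;e^{t(s_1+\dots+s_k)}\,\hat G_{\{1,\dots,k\},p}(0).\tag{12}$$

All steps converge absolutely. Replacing each $Z$ by its value at the real parts gives a series that converges by (2), with only integrable logarithms at $X=0$. Each term contains one factor $\hat g(s_j)=O(|s_j|^{-2})$ for every $j$. The $g_a$ are continuous, so the inversion holds pointwise. This completes Result 1.

For $k=1$, Frullani's integral and $\hat g_p=0$ give

$$\hat G_{\{1\},p}(0)=-[\ln\Omega(s)\,\hat g(s)]_p .$$

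For nucleons and pions this equals $H_\pi(s+1)/(s+1)$ in the notation of [2]. (The denominator $s+4$ printed there in the formula for $M_G(s)$ should read $s+2$.)

For $k=2$ the depth integral can also be done. Write $\Omega(s)=\sum_m\omega_m(s)\Pi_m(s)$ in terms of eigenvalues and projectors, treating degenerate cases by continuity. By (2), ${\rm Re}\,\omega_m>0$. Then

$$\begin{aligned}\hat G_{\{1,2\},p}(0)=\sum_{l,m,n}&J\big(\omega_l(s_1+s_2);\omega_m(s_1),\omega_n(s_2)\big)\\ \times&\sum_{a,b,b'}\frac{[\Pi_l(s_1+s_2)]_{pa}}{\lambda_a}\,Z_{a;bb'}(s_1,s_2)\,[\Pi_m\hat g]_b(s_1)\,[\Pi_n\hat g]_{b'}(s_2),\end{aligned}\tag{13}$$

where

$$J(\omega_0;\omega_1,\omega_2)=\frac{\frac{\pi^2}6+\frac12\ln^2\frac{\omega_1}{\omega_2}+{\rm Li}_2\big(1-\frac{\omega_0}{\omega_1}\big)+{\rm Li}_2\big(1-\frac{\omega_0}{\omega_2}\big)}{\omega_1+\omega_2-\omega_0}.\tag{14}$$

To prove (14), note that (10) and (11) give $J=\int_0^\infty e^{-\omega_0X}\phi_1\phi_2\,dX$. Here $\phi_j=e^{\omega_jX}E_1(\omega_jX)$ satisfies $\phi_j'=\omega_j\phi_j-1/X$. The integral of the derivative of $Xe^{-\omega_0X}\phi_1\phi_2$ vanishes, and this yields

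$$\frac{\partial}{\partial\omega_0}\big[(\omega_1+\omega_2-\omega_0)J\big]=-\int_0^\infty e^{-\omega_0X}(\phi_1+\phi_2)\,dX=\sum_{j=1,2}\frac{\ln(\omega_0/\omega_j)}{\omega_j-\omega_0}.$$

The numerator of (14) has the same derivative. It also vanishes at $\omega_0=\omega_1+\omega_2$, by the identity ${\rm Li}_2(-z)+{\rm Li}_2(-1/z)=-\pi^2/6-\frac12\ln^2z$. This proves (14).

Equations (12)–(14) give the variance $F_2+F_1-F_1^2$ at any primary energy, up to the error (3).

## 3 Fluctuations at Large Primary Energy

In the cascade without decays started by type $a$, let $V_{a,n}=\sum h_bx^\beta$, summed over generation $n$. By (B) this is a nonnegative martingale with mean $h_a$. Call its limit $V_a$, and put $W=V_p/h_p$. The law of $W$ depends only on the particle production model. It does not depend on the interaction lengths, the decay parameters, the threshold or the angle.

**Result 2.** *Let $E_0/E_{\min}\to\infty$ with $\delta$ bounded. Then $\langle N\rangle\sim c\,h_p\,\delta\,\psi(t)$ and*

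$$F_k/\langle N\rangle^k\to\langle W^k\rangle\qquad\text{for every }k.\tag{15}$$

*If $\langle N\rangle\to\bar n\in(0,\infty)$, then ${\rm P}(N=n)\to\langle(\bar nW)^ne^{-\bar nW}\rangle/n!$. If $\langle N\rangle\to\infty$, then $N/\langle N\rangle\to W$ in distribution (KNO scaling). Moreover, for every $\xi<1/(1-\beta)$,*

$${\rm P}(W>w)\le C_\xi\,e^{-w^\xi}.\tag{16}$$

A negative binomial is a Poisson law mixed with a gamma variable, and a gamma variable has an exponential tail. By (16), $W$ is never gamma distributed. Apart from the Poisson case $W\equiv1$, the limit is therefore not negative binomial in any model satisfying (A) and (B).

### 3.1 The tail of $W$

Fix $q\in(1/\beta,2)$ and let $\bar h=\max_a h_a$. We show that, for $K$ large enough,

$$\ln\langle e^{zV_{a,n}}\rangle\le h_a\min(z,1)+Kz^q\qquad\text{for all }z\ge0,\ n\ge0.\tag{17}$$

For $n=0$ this holds if $K\ge\bar h$. Conditioning on the first interaction, the induction step requires $\langle e^\Xi\rangle\le1$, where

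$$\Xi=\sum_ih_{b_i}\min(zx_i^\beta,1)-h_a\min(z,1)-Kz^qD,\qquad D=1-\sum_ix_i^{\beta q}.$$

Let $x_1<1$ be the largest fraction. Since $0<\beta q-1<1$,

$$D\ge1-x_1^{\beta q-1}\ge(\beta q-1)(1-x_1)>0 .$$

*Small $z$.* For $z\le1$ and $K\ge1$ we have $\Xi\le z\zeta-z^qD$, where $\zeta=\sum h_{b_i}x_i^\beta-h_a$ has mean zero and an exponential moment. Thus $\langle e^\Xi\rangle\le1-z^q\langle D\rangle+O(z^2)$. This is at most 1 for $z\le z_0$, with $z_0$ independent of $K$.

*Large $z$.* Put $\eta=(\beta q-1)/(q-1)$ and choose $u>0$ with $\langle e^{uS_\eta}\rangle<\infty$. The inequalities of Hölder and Young give

$$\bar hz\sum_{i\ge2}x_i^\beta\le\bar hz\,(1-x_1)^{1/q}S_\eta^{1-1/q}\le uS_\eta+K_1z^q(1-x_1),$$

with $K_1$ independent of $z$. So for $z\ge z_0$ and large $K$,

$$\Xi\le\bar h+uS_\eta-\big[K(\beta q-1)-K_1\big]z_0^q\,(1-x_1).$$

The mean of the exponential of the right side tends to zero as $K\to\infty$, by dominated convergence. This proves (17).

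By Fatou's lemma (17) holds for $V_a$. Chernoff's inequality then gives a tail bound with exponent $q/(q-1)$. Letting $q$ approach $1/\beta$ proves (16).

### 3.2 Convergence of the moments

By (17) the martingale converges in every $L^k$. Decomposing at the first interaction gives $V_a=\sum_ix_i^\beta V^{(i)}_{b_i}$, with independent copies on the right. The vectors $m_k=(\langle V_a^k\rangle)_a$ therefore obey $m_1=h$ and, for $k\ge2$,

$$m_k=(1-Z(k\beta))^{-1}\chi_k,\qquad\chi_{k,a}=\sum_{|\mathcal P|\ge2}\sum_{(b_B)}Z_{a;(b_B)}\big((|B|\beta)\big)\prod_{B\in\mathcal P}m_{|B|,b_B}.\tag{18}$$

The inverse exists by (2).

We claim that $G_k/(c\psi)^k\to m_k$. For $k=1$ this is (6). Assume it for all lower orders. Since $\psi(t+\ln x)/\psi(t)\to x^\beta$, the bounds of section 2.3 and dominated convergence give

$$T^nQ_k[G]/(c\psi)^k\to Z(k\beta)^n\chi_k .$$

By (9a) we may sum over $n$, and the sum is $m_k$. Combining this with (3) proves the formula for $\langle N\rangle$ and (15).

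If $\langle N\rangle\to\bar n$, the factorial moments of $N$ tend to $\bar n^k\langle W^k\rangle$, which are those of the mixed Poisson law. If $\langle N\rangle\to\infty$, ordinary and factorial moments are asymptotically equal, so the moments of $N/\langle N\rangle$ tend to those of $W$. By (17), both limit laws are determined by their moments. This completes Result 2.

## 4 Explicit Calculations

We take the splitting algorithm of Hillas [12], which is the reference model of [2], with $\{K_p,P^*;P_D,P_A,P_B\}=\{\frac12,0;\frac12,\frac12,0\}$. We continue the splitting indefinitely, which does not affect the particles above threshold.

Each interaction contains a bounded number of recursively split pieces. The logarithmic energy losses in each piece form a unit Poisson process. Condition (A) follows because $\int_0^\infty(\exp(ue^{-\eta\tau})-1)\,d\tau<\infty$.

Condition (B) holds with $Z_{pp}(\beta)=1/(1+\beta)<1$ and

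$$\frac{0.435}{1+\beta}+\frac1{(1+\beta)^3}+\frac3{\beta(1+\beta)^3}=1 .$$

This gives $\beta=0.8255$. With $r_\pi=0.573$ we find $c=\hat g_\pi(\beta)=0.360$.

For independent $V'$ and $V''$, write $V'*V''=x^\beta V'+(1-x)^\beta V''$ with $x$ uniform on $[0,1]$. Then

$$\langle(V'*V'')^k\rangle=\sum_{j=0}^k\binom kj\,{\rm B}\big(1+j\beta,\,1+(k-j)\beta\big)\,\langle V'^j\rangle\langle V''^{k-j}\rangle ,$$

where ${\rm B}$ is Euler's beta function. We need ${\rm B}(1+\beta,1+\beta)=0.22347$ and ${\rm B}(1+2\beta,1+\beta)=0.12387$.

Let $V^{[f]}$ equal $V_\pi$ with probability $f$ and zero otherwise. With every symbol denoting an independent copy, the algorithm reads, in distribution,

$$R=V^{[2/3]}*R,\qquad R_4=(R*R)*(R*R),\qquad V_p=V_p*R_4,$$

$$H=(M*R)*(M*R),\qquad V_\pi=M'*H .$$

Here $M$ is an even mixture of $V^{[2/3]}$ and $R$, and $M'$ is an even mixture of $V^{[0.87]}$ and $H$. At each order the equations for the moments are linear. Their solutions, evaluated by hand, are in table 1.

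**Table 1.** Moments for the reference model.

| | first | second | third |
|---|---|---|---|
| $R$ | 0.8076 | 0.8347 | 0.9562 |
| $R_4$ | 0.9693 | 1.0448 | 1.2104 |
| $H$ | 0.9270 | 0.9823 | 1.1295 |
| $V_\pi$ | 1 | 1.1103 | 1.3155 |
| $V_p$ | 1.1742 | 1.4496 | 1.8617 |

Thus $\langle W^2\rangle=1.051$ and $\langle W^3\rangle=1.150$. The relative dispersion of $N$ tends to $0.23$.

A negative binomial matched to the first two moments has a shape parameter tending to about 19, and a skewness tending to $+0.45$. The true limiting skewness is about $-0.4$, so the fit eventually has the wrong sign of asymmetry.

The first interaction alone, $V_{p,1}/h_p$, is the analogue of the variable $\alpha_1$ of [7]. Its variance is $0.025$, about half of the total in this model.

## 5 Primary Spectrum and Multiplicity Distribution

Let the integral flux of primary protons be $\Phi_0(E)\propto E^{-\gamma}$, with $\gamma>\beta$, and put $\kappa=\gamma/\beta$. The flux of bundles with at least $n$ muons is

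$$\Phi(\ge n)=\Phi_0(E_{\min})\,\gamma\int_0^\infty dt\,e^{-\gamma t}\,{\rm P}(N\ge n).$$

**Result 3.** *For fixed $1\le n\le\kappa$ and $\delta\to0$,*

$$\Phi(\ge n)\sim\Phi_0(E_{\min})\,\delta^n\,\frac\gamma{n!}\int_0^\infty dt\,e^{-\gamma t}G_n(t).\tag{19}$$

*For $n>\kappa$ and $n/\delta\to\infty$ with $\delta$ bounded,*

$$\Phi(\ge n)\sim\Phi_0(E_{\min})\,\langle W^\kappa\rangle\left[\frac{\beta\,c\,h_p\,\delta}{\ln(n/\delta)}\right]^\kappa\frac{\Gamma(n-\kappa)}{\Gamma(n)}.\tag{20}$$

Equation (20) covers both large bundles at a fixed threshold and fixed bundles at a high threshold. A slope $\gamma/\beta$ is expected whenever a power law mean is folded with a power law spectrum, as in the analysis of muon density spectra [13]. Here the cascade also fixes the logarithm, the normalization and the change of regime at $n=\kappa$.

To prove (19), use the Bonferroni inequalities

$$0\le\frac{F_n}{n!}-{\rm P}(N\ge n)\le\frac{F_{n+1}}{n!}.$$

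With (3) they give $\delta^{-n}{\rm P}(N\ge n)\to G_n/n!$, dominated by $C\psi^n$. The function $e^{-\gamma t}\psi^n$ is integrable for $n\le\kappa$. At equality this holds because then $n\ge2$.

To prove (20), let $t_*$ be the large root of $c\,h_p\,\delta\,\psi(t_*)=n$. Then $t_*\sim\beta^{-1}\ln(n/\delta)$ and

$$e^{-\gamma t_*}=\left[\frac{c\,h_p\,\delta}{n(1+t_*)}\right]^\kappa.\tag{21}$$

Put $t=t_*+\tau$. At fixed $\tau$, Result 2 gives $\langle N\rangle/n\to e^{\beta\tau}$.

For $\tau\ge0$ the integrand $e^{-\gamma\tau}{\rm P}(N\ge n)$ is at most $e^{-\gamma\tau}$. For $\tau<0$, take $k=\lfloor\kappa\rfloor+1\le n$. Then

$${\rm P}(N\ge n)\le\frac{F_k}{n(n-1)\cdots(n-k+1)}\le C\,e^{k\beta\tau}(1+|\tau|)^k .$$

Since $k\beta>\gamma$, dominated convergence applies. By passing to subsequences we may suppose that $n$ is constant or tends to infinity.

If $n$ is constant, ${\rm P}(N\ge n)\to{\rm P}(\Gamma_n\le nWe^{\beta\tau})$, where $\Gamma_n$ is an independent gamma variable of shape $n$. Therefore

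$$\gamma\int d\tau\,e^{-\gamma\tau}\,{\rm P}(N\ge n)\to\big\langle(nW/\Gamma_n)^\kappa\big\rangle=\langle W^\kappa\rangle\,\frac{n^\kappa\,\Gamma(n-\kappa)}{\Gamma(n)} .$$

If $n\to\infty$, then ${\rm P}(N\ge n)\to{\rm P}(We^{\beta\tau}\ge1)$ for almost every $\tau$. The integral tends to $\langle W^\kappa\rangle$, which is also the limit of the last expression. Multiplying by (21) proves (20).

The same proof applies to nuclei in the superposition model, where $N$ is a sum of $A$ independent copies. Suppose finitely many species have integral fluxes $\Phi_A$, in energy per nucleon, with a common index $\gamma$. Then (20) holds with the replacement

$$\Phi_0\,\langle W^\kappa\rangle\ \to\ \sum_A\Phi_A\,\langle(W_1+\dots+W_A)^\kappa\rangle .$$

Three consequences follow at high threshold.

First, bundles with $n\le\kappa$ scale as $\sec^n\theta$, while all larger bundles share the dependence $\sec^\kappa\theta$, up to the logarithm. For $\gamma=1.7$ the reference model has $\kappa=2.06$, so the second regime begins with triple muons.

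Second, taking differences in (20), the fluxes of exactly $n$ muons satisfy

$$\frac{\Phi(n+1)}{\Phi(n)}\to\frac{n-\kappa}{n+1}\qquad(n>\kappa,\ \delta\to0).$$

Composition and shower fluctuations affect only the common normalization.

Third, two models with the same pion interactions have a flux ratio independent of $n$ for $n>\kappa$. This accounts qualitatively for the plateau seen in the simulations of section 5 of [2]. The two models compared there have $h_p=1.153$ and $1.394$, so the factor $h_p^\kappa$ gives a ratio of about 1.5. The simulated plateau, at 1 TeV and with a steepening spectrum, is near 1.8.

## 6 Conclusions

The scaling law for the average number of muons is the first of a family, one for each factorial moment. Each can be computed from inclusive cross sections and has the error bound (3). At large primary energy the distribution is governed by the single variable $W$. Its moments follow from (18), and its tail excludes the negative binomial. The same variable normalizes the flux of large bundles.

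These results are proved within the model of section 2.1. Scaling violations, the finite depth of the atmosphere and fluctuations of muon energy loss are not included, and the constants in (3) have not been evaluated. We have proved no rate of convergence in Results 2 and 3. We expect corrections that fall only as inverse powers of $\ln(E_0/E_{\min})$, and a particularly slow approach to (19) for double muons, since $\kappa$ is close to 2. At moderate primary energies the moments should be computed from (10)–(14).
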